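\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lng}{\operatorname{lng}}
\newcommand{\uz}{\underline{0}}

\begin{document}

\title{A characterization of the spectra of Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Sun described the maximal orthogonal sets of exponentials for the Jorgensen--Pedersen Cantor measure by labelings of a tree, and gave a sufficient condition for such a set to be a basis. We give a necessary and sufficient condition, for this measure and for the other spectral Cantor measures with consecutive digits. Each integer receives an explicit weight that does not depend on the labeling. A labeling yields a basis exactly when the total weight of the integer paths leaving a vertex is bounded below. The proof rests on a Harnack inequality, which also shows that Parseval's identity has to be tested on one function only. We then replace the uniform bounds in the criteria of Dutkay--Han--Sun and of Dai by optimal divergence conditions, and we find the best constants in the criteria of Dai, He and Lai. We also show that an incomplete maximal orthogonal set always has infinite codimension.
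\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Which measures carry a theory of Fourier series? For Lebesgue measure on a domain the question goes back to Fuglede \cite{Fug74}, who related it to tilings. For singular measures a second question is just as natural, because one measure may have a great many unrelated Fourier bases: can all of them be described?

\begin{definition}
Write $e_\lambda(t)=e^{2\pi i\lambda t}$, and let $\mu$ be a probability measure on $\br$. We call $\Lambda\subset\br$ an \emph{orthogonal set} if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$, and we denote their closed span by $\cH_\Lambda$. An orthogonal set is a \emph{spectrum} if $\cH_\Lambda=L^2(\mu)$.
\end{definition}

Throughout the paper $q,r\geq2$ are integers, $b=qr$, and $\mu$ is the Cantor measure determined by
\begin{equation}\label{eqinv}
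\int f\,d\mu=\frac1q\sum_{l=0}^{q-1}\int f\Big(\frac{t+rl}{b}\Big)\,d\mu(t),\quad(f\in C_c(\br)).
\end{equation}
The case $q=2$, $b=4$ is the measure $\mu_4$ of Jorgensen and Pedersen \cite{JP98}, the first singular continuous measure known to have a spectrum. Further spectra were found in \cite{Str00,LW02,DJ06}.

Dutkay, Han and Sun \cite{DHS09} showed that the maximal orthogonal sets of $\mu_4$ correspond to labelings of the binary tree, and that some of these sets are not spectra. Their main completeness result \cite[Theorem 3.10]{DHS09} gives a spectrum if a ``$(P,Q)$-good'' path leaves every vertex, with $P$ and $Q$ fixed. They left open the problem of characterizing the labelings that give spectra.

Dai, He and Lai \cite{DHL13} extended the tree description to the measures \eqref{eqinv}. For a class of labelings that they call regular, they proved one series test for completeness and another for incompleteness. The two tests involve different constants, and the exact growth rate was left undetermined. Dai \cite{Dai16} treated arbitrary labelings through a quantity $\cD$ attached to each vertex, and proved that boundedness of $\cD$ implies completeness. Tree descriptions and completeness criteria for other classes of measures can be found in \cite{DDL19,CDL22,WY23,Zub26,CA26}. Deng, Fu and Kang \cite{DFK24} record the characterization problem as open even for $\mu_4$.

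In Section \ref{secmain} we give such a characterization. Assign to an integer $\gamma$ the weight $w(\gamma)=|\widehat\mu(\gamma+\frac12)|^2$. Theorem \ref{thchar} says that a labeling gives a spectrum if and only if the total weight of the integer paths leaving a vertex is bounded away from zero. The criteria of \cite{DHS09} and \cite{Dai16} are special cases in which a single path already carries enough weight. The new tool is a Harnack inequality (Lemma \ref{lemharnack}). It also shows that an orthogonal set of integers is a spectrum as soon as its span contains one exponential of non-integer frequency (Corollary \ref{corone}).

In the same section we determine how far the parameters of a good path may grow. For $\mu_4$, nondecreasing bounds $P_k,Q_k$ force completeness if and only if
$$\sum_k4^{-P_k}16^{-Q_k}=\infty$$
(Theorem \ref{thgood}). Here $k$ counts the digits on the way from the root to the vertex, leaving out those that prolong a run of $0$'s or of $3$'s.

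Section \ref{secother} uses the digits of \cite{DHL13,Dai16}. Theorem \ref{thdai} is the optimal form of Dai's criterion. Theorem \ref{thdhl} gives the best constants in both tests of Dai, He and Lai; for $\mu_4$ they are $\frac14$ and $|\widehat\mu_4(\frac12)|^2=0.4797\ldots$.

In Section \ref{secrem} we show that the class of spectra determines the weight $w$ up to a bounded factor, and that incomplete maximal orthogonal sets have infinite codimension. We end with three examples, the last of which answers a question of \cite{DHL13}. Statements from \cite{DHS09,DHL13,Dai16} are numbered as in the arXiv versions.

\section{Preliminaries}

We first collect the facts about $\widehat\mu(x)=\int e_x\,d\mu$ that will be used. By \eqref{eqinv},
\begin{equation}\label{eqref}
\widehat\mu(x)=\Big(\frac1q\sum_{l=0}^{q-1}e^{2\pi ilx/q}\Big)\widehat\mu\Big(\frac xb\Big).
\end{equation}
Hence $\Phi:=|\widehat\mu|^2$ is given by $\Phi(x)=\prod_{j\geq0}m(x/b^j)$, where
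\begin{equation}\label{eqm}
m(x)=\frac{\sin^2\pi x}{q^2\sin^2(\pi x/q)}=\frac1{q^2}\prod_{l=1}^{q-1}4\sin^2\frac{\pi(x-l)}q .
\end{equation}
The function $m$ has period $q$ and satisfies $\sum_{l=0}^{q-1}m(x+l)=1$. It equals $1$ exactly on $q\bz$ and vanishes exactly on $\bz\setminus q\bz$. So the zeros of $\Phi$ are the integers $b^ja$ with $j\geq0$ and $a\in\bz\setminus q\bz$.

By \eqref{eqm}, $\log\Phi$ is even and concave on $(-1,1)$, and therefore nonincreasing on $[0,1)$. The inequality $|\sin r\alpha|\leq r|\sin\alpha|$ gives the first of the bounds
\begin{equation}\label{eqsin}
m(x)\geq\frac{\sin^2\pi x}{b^2\sin^2(\pi x/b)},\qquad \Phi(x)\geq\frac{\sin^2\pi x}{\pi^2x^2},\quad(x\notin\bz),
\end{equation}
and the second follows by telescoping. We write $\|x\|$ for the distance from $x$ to $\bz$.

\begin{lemma}[\cite{JP98}]\label{lemjp}
For an orthogonal set $\Lambda$ put $h_\Lambda(x)=\sum_{\lambda\in\Lambda}\Phi(x+\lambda)$. Then $1-h_\Lambda(x)$ is the squared distance from $e_{-x}$ to $\cH_\Lambda$, and $\Lambda$ is a spectrum if and only if $h_\Lambda\equiv1$ on $\br$.
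\end{lemma}

We work with either the \emph{standard digits} $\{0,\dots,b-1\}$, as in \cite{DHS09}, or the \emph{signed digits} $\{-1,\dots,b-2\}$, as in \cite{DHL13,Dai16}. Unless one of them is specified, our statements hold for both.

For a word $v=d_0\dots d_{n-1}$ let $|v|=n$ and $[v]=\sum_{j<n}d_jb^j$. We write $u\preceq v$ if $u$ is a prefix of $v$. The word made of $n$ copies of $u$ is $u^{(n)}$, and $\underline d=ddd\dots$.

An integer $\lambda$ is identified with the unique infinite word whose prefixes $v$ all satisfy $[v]\equiv\lambda \pmod{b^{|v|}}$. With standard digits, the integers are the words ending in $\uz$ or $\underline{b-1}$. With signed digits, they are the words ending in $\uz$. The number of digits before this final run is denoted $\lng(\lambda)$. For $\gamma\in\bz$, the concatenation $v\gamma$ is the integer $[v]+b^{|v|}\gamma$.

\begin{definition}
A finite word in the standard digits is a \emph{turn} unless its last two digits are both $0$ or both $b-1$. A finite word in the signed digits is a \emph{turn} unless its last digit is $0$. We let $\kappa(v)$ be the number of nonempty turns $u\preceq v$, and we put
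$$y_v=\frac{\frac12+[v]}{b^{|v|}}.$$
\end{definition}

The empty word $\emptyset$ is a turn. Since $q\leq b-2$, so is every word ending in one of the digits $1,\dots,q$. An infinite word is an integer if and only if finitely many of its prefixes are turns.

\begin{lemma}\label{lemy}
For every word $v$ we have $0<|y_v|<1$. If $v$ is a turn, then $\|y_v\|\geq b^{-2}$.
\end{lemma}

\begin{proof}
Clearly $y_v\neq0$, $y_\emptyset=\frac12$ and $y_{vd}=(y_v+d)/b$.

With standard digits this gives $y_v\in(0,1)$, and $\|y_v\|\geq\frac1{2b}$ when $|v|\leq1$. If $v$ ends in the digits $d,d'$, then $b^2y_v\in(d+bd',d+bd'+1)$, and for a turn $1\leq d+bd'\leq b^2-2$.

With signed digits, $y_v\in[-\frac1{b-1},\frac{b-2}{b-1}]$ by induction. For $d\neq0$ it follows that $|y_{vd}|\geq(1-|y_v|)/b\geq\frac1{b(b-1)}$.
\end{proof}

\begin{definition}
A \emph{labeling} is a set $\cL$ of finite words, called \emph{vertices}, with two properties. It contains $\emptyset$ and all prefixes of its elements; and for each $v\in\cL$, the digits $d$ with $vd\in\cL$ form a complete residue system modulo $q$.

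A \emph{path} is an infinite word whose finite prefixes are all vertices. We write $\Lambda(\cL)$ for the set of paths that are integers, $B$ for the set of all other paths, and $C_v$ for the set of paths through $v$. For $v\in\cL$ let
$$\cL_v=\{u\,|\,vu\in\cL\},\qquad\Lambda_v=\Lambda(\cL_v).$$
Thus $\Lambda_v$ consists of the integer paths \emph{leaving} $v$. Following \cite{DHS09}, we call $\cL$ a \emph{spectral labeling} if no $\Lambda_v$ is empty.
\end{definition}

The zeros of $\Phi$ are integers, so every orthogonal set has a translate inside $\bz$. The next statement is in substance \cite[Theorem 3.3]{DHS09} and \cite[Theorem 2.5]{DHL13}.

\begin{proposition}\label{propmax}
The maximal orthogonal sets contained in $\bz$ are exactly the sets $\Lambda(\cL)$, where $\cL$ is a spectral labeling.
\end{proposition}

\begin{proof}
By the description of the zeros of $\Phi$, two integers are orthogonal if and only if their first differing digits are incongruent modulo $q$. So $\Lambda(\cL)$ is orthogonal for every labeling $\cL$.

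Let $\cL$ be spectral. An integer outside $\Lambda(\cL)$ has a prefix $vd\notin\cL$ with $v\in\cL$. It is not orthogonal to the integer paths through the vertex $vd'$ with $d'\equiv d\pmod q$. Hence $\Lambda(\cL)$ is maximal.

Conversely, let $\Lambda\subset\bz$ be maximal, and let $\cL$ be the set of finite prefixes of its elements. The digits following a given $v\in\cL$ are mutually incongruent modulo $q$. If the class of a digit $d$ were missing, $vd\uz$ could be added to $\Lambda$. So $\cL$ is a spectral labeling, and $\Lambda=\Lambda(\cL)$ by maximality.
\end{proof}

\section{Main results}\label{secmain}

We first characterize the spectral labelings that give spectra. We then use the characterization to find the optimal condition on good paths.

\subsection{Characterization of spectra}

\begin{definition}
The \emph{weight} of an integer $\gamma$ is $w(\gamma)=\Phi(\gamma+\frac12)$. For $\Gamma\subset\bz$ we put $w(\Gamma)=\sum_{\gamma\in\Gamma}w(\gamma)$.
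\end{definition}

For $\mu_4$ this reads $w(\gamma)=\prod_{j\geq1}\cos^2\big(\pi(2\gamma+1)/4^j\big)$.

\begin{theorem}\label{thchar}
For a spectral labeling $\cL$ the following are equivalent.
\begin{enumerate}
\item $\Lambda(\cL)$ is a spectrum for $\mu$.
\item $w(\Lambda(\cL))=1$.
\item $\inf_{v\in\cL}w(\Lambda_v)>0$.
\item For all but countably many $\omega\in B$, the numbers $w(\Lambda_v)$ do not tend to $0$ as $v$ runs through the turns on $\omega$.
\item One can choose a set $\Gamma_v\subset\Lambda_v$ for each turn $v\in\cL$ so that the sets $v\Gamma_v=\{v\gamma\,|\,\gamma\in\Gamma_v\}$ are pairwise disjoint and
$$\sum_{\text{turns }v\preceq\omega}w(\Gamma_v)=\infty$$
for all but countably many $\omega\in B$.
\end{enumerate}
In this case $w(\Lambda_v)=1$ for every vertex $v$.
\end{theorem}

The proof requires three lemmas. The first introduces measures on the space of paths, a device familiar from \cite{CR90,DGH00,DJ06}. For $x\in\br$ and a word $v$ let
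$$p_x(v)=\prod_{j=0}^{|v|-1}m\Big(\frac{x+[v]}{b^j}\Big),\qquad x_v=\frac{x+[v]}{b^{|v|}}.$$
The $j$-th factor depends only on $[v]$ modulo $b^{j+1}$. Therefore
\begin{equation}\label{eqcoc}
p_x(vu)=p_x(v)\,p_{x_v}(u),\qquad\Phi(x+v\gamma)=p_x(v)\,\Phi(x_v+\gamma),\quad(\gamma\in\bz).
\end{equation}

\begin{lemma}\label{lempath}
Let $\cL$ be a labeling and $x\in\br$. There is a unique Borel probability measure $\nu_x$ on the set of paths with $\nu_x(C_v)=p_x(v)$ for all $v\in\cL$. It satisfies $\nu_x(\{\lambda\})=\Phi(x+\lambda)$ for $\lambda\in\Lambda(\cL)$, and
\begin{equation}\label{eqdef}
\nu_x(B\cap C_v)=p_x(v)\big(1-h_{\Lambda_v}(x_v)\big),\quad(v\in\cL).
\end{equation}
\end{lemma}

\begin{proof}
We have $p_x(vd)=p_x(v)m(x_v+d)$, and the digits following $v$ form a complete residue system modulo $q$. So the numbers $p_x(v)$ are consistent and define $\nu_x$. Along an integer path $\lambda$ they are the partial products of $\Phi(x+\lambda)$. Finally, the integer paths in $C_v$ are the $v\gamma$ with $\gamma\in\Lambda_v$, so \eqref{eqdef} follows from \eqref{eqcoc}.
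\end{proof}

\begin{lemma}[Harnack inequality]\label{lemharnack}
For $x\in\br\setminus\bz$ and $y\in\br$ put
$$K(x,y)=\Big(1+\frac{|x-y|}{\|x\|}\Big)^2e^{10q|x-y|}.$$
Then $p_y(v)\leq K(x,y)\,p_x(v)$ for every word $v$. Consequently $\Phi(y+\gamma)\leq K(x,y)\Phi(x+\gamma)$ for all $\gamma\in\bz$, and for every labeling $\cL$,
\begin{equation}\label{eqharnack}
1-h_{\Lambda(\cL)}(y)\leq K(x,y)\big(1-h_{\Lambda(\cL)}(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq j<|v|$ and $1\leq l<q$, let $z_{j,l}$ be a point of $-[v]+b^j(l+q\bz)$ nearest to $x$, and let $\beta_j=\pi/(qb^j)$. By \eqref{eqm}, the function $t\mapsto p_t(v)$ is a constant multiple of $\prod_{j,l}\sin^2\beta_j(t-z_{j,l})$.

Put $\delta=|x-y|$. For $z=z_{j,l}$ we have $0<|\beta_j(x-z)|\leq\frac\pi2$. The addition formula and the bound $|\cot\alpha|\leq1/|\alpha|$ on this range give
$$\frac{|\sin\beta_j(y-z)|}{|\sin\beta_j(x-z)|}\leq1+\beta_j\delta\,|\cot\beta_j(x-z)|\leq1+\frac{\delta}{|x-z|}.$$
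Hence
\begin{equation}\label{eqprod}
\frac{p_y(v)}{p_x(v)}\leq\prod_{j,l}\Big(1+\frac{\delta}{|x-z_{j,l}|}\Big)^2 .
\end{equation}

We now show that the points $z_{j,l}$ move away from $x$ geometrically, whatever the word $v$. If $j<j'$, then $z_{j,l}-z_{j',l'}\in b^j(l+q\bz)$, so
$$|z_{j,l}-z_{j',l'}|\geq b^j .$$
Also $z_{j,l}\neq z_{j,l'}$ for $l\neq l'$. Thus the $z_{j,l}$ are distinct integers. Set aside one that is nearest to $x$. Its distance from $x$ is at least $\|x\|$, and all the others are at distance at least $\frac12$.

Fix $l$, and arrange the distances $|x-z_{j,l}|$ as $s_1\leq s_2\leq\cdots$. For $i\geq2$, at least two of the $i$ nearest points have index $j\geq i-2$. These two differ by at least $b^{i-2}$, so $2s_i\geq b^{i-2}$. Therefore the sum of $1/|x-z_{j,l}|$ over all points other than the one set aside is at most
$$(q-1)\Big(2+\sum_{i\geq2}2b^{2-i}\Big)\leq5q .$$
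With \eqref{eqprod} and $1+s\leq e^s$, this proves the first assertion.

Letting $v$ run through the prefixes of $\gamma$ gives the second. The first assertion also gives $\nu_y\leq K(x,y)\nu_x$ on cylinders, hence on all Borel sets. Evaluating on $B$ and using \eqref{eqdef} with $v=\emptyset$, we obtain \eqref{eqharnack}.
\end{proof}

From now on we write $p=p_{1/2}$ and $\nu=\nu_{1/2}$. Then $p(v)>0$ for every word $v$, and
$$w(v\gamma)=p(v)\Phi(y_v+\gamma)\leq p(v),\qquad \nu(B)=1-w(\Lambda(\cL)).$$

\begin{lemma}\label{lemturn}
There are constants $K\geq1$ and $\theta<1$, depending only on $q$ and $b$, such that for every turn $v$, integer $\gamma$ and digit $d$,
\begin{equation}\label{eqturn}
K^{-1}p(v)w(\gamma)\leq w(v\gamma)\leq Kp(v)w(\gamma),\qquad p(vd)\leq\theta\,p(v).
\end{equation}
In particular, $\nu(\{\omega\})=0$ for every $\omega\in B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemy}, $K(\frac12,y_v)$ and $K(y_v,\frac12)$ are bounded over all turns $v$. So the first two inequalities follow from Lemma \ref{lemharnack}. The third holds with $\theta=\max\{m(x)\,|\,\|x\|\geq b^{-2}\}$, because $p(vd)=p(v)m(y_v+d)$. The last statement follows since a path in $B$ has infinitely many turns.
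\end{proof}

\begin{proof}[Proof of Theorem \ref{thchar}]
Write $\Lambda=\Lambda(\cL)$. Condition (ii) says that $h_\Lambda(\frac12)=1$, that is, $\nu(B)=0$. It is equivalent to (i) by Lemma \ref{lemjp} and \eqref{eqharnack}.

(ii)$\Rightarrow$(iii). By \eqref{eqdef}, $h_{\Lambda_v}(y_v)=1$ for every vertex $v$. Since $y_v\notin\bz$, inequality \eqref{eqharnack} for the labeling $\cL_v$ gives $w(\Lambda_v)=h_{\Lambda_v}(\frac12)=1$. This also proves the last statement of the theorem.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(ii). By L\'evy's zero-one law, for $\nu$-almost every $\omega\in B$ the ratio $\nu(\Lambda\cap C_v)/\nu(C_v)$ tends to $0$ along $\omega$. At a turn this ratio is at least $K^{-1}w(\Lambda_v)$, by \eqref{eqturn}. So $B$ is the union of a null set and a countable set, and $\nu(B)=0$ by Lemma \ref{lemturn}.

(iii)$\Rightarrow$(v). Let $\delta$ be the infimum in (iii). We define $\Gamma_v$ by induction on $|v|$. If some integer in a set $u\Gamma_u$ with $|u|<|v|$ begins with $v$, let $\Gamma_v$ be empty. Otherwise let $\Gamma_v$ be a finite subset of $\Lambda_v$ of weight at least $\delta/2$. The sets $v\Gamma_v$ are then disjoint. A path in $B$ has infinitely many turns, and it eventually separates from any finite set of integers. So it passes through infinitely many turns with $\Gamma_v$ nonempty.

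(v)$\Rightarrow$(ii). By \eqref{eqturn} and disjointness,
$$\int\sum_{v\preceq\omega}w(\Gamma_v)\,d\nu(\omega)=\sum_vp(v)w(\Gamma_v)\leq K\sum_vw(v\Gamma_v)\leq Kw(\Lambda)\leq K,$$
where $v$ ranges over turns. The integrand is thus finite almost everywhere. Again $B$ is the union of a null set and a countable set.
\end{proof}

\begin{remark}
That a uniform lower bound over subtrees implies completeness is the idea of \cite[Theorem 2.8]{Str00} and \cite[Lemma 3.12]{DHS09}. In the latter the bound is imposed on single terms $\Phi(y+\gamma)$, for all $y$ in an interval. Lemma \ref{lemharnack} is what allows one fixed weight to serve at every vertex. Condition (iv) also contains \cite[Proposition 5.3]{DHS09}, which permits finitely many exceptional paths.
\end{remark}

\begin{corollary}\label{corone}
For an orthogonal set $\Lambda$ containing $0$, the following are equivalent.
\begin{enumerate}
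\item $\Lambda$ is a spectrum for $\mu$.
\item $e_x\in\cH_\Lambda$ for some $x\in\br\setminus\bz$.
\item The function $t\mapsto t$ belongs to $\cH_\Lambda$.
\end{enumerate}
In particular, for $\mu_4$ the set $\Lambda$ is a spectrum if and only if
$$\sum_{\lambda\in\Lambda\setminus\{0\}}|\widehat\mu_4'(\lambda)|^2=\frac{4\pi^2}{15}.$$
\end{corollary}

\begin{proof}
Only the implications towards (i) need proof. Extend $\Lambda$ to a maximal orthogonal set $\Lambda(\cL)$. Evaluating $\nu_y\leq K(x,y)\nu_x$ on the complement of $\Lambda$ shows that \eqref{eqharnack} also holds for $h_\Lambda$. So (ii) implies (i).

If (iii) holds, then $1-h_\Lambda(x)\leq\|e_{-x}-1+2\pi ixt\|_{L^2(\mu)}^2=O(x^4)$ as $x\to0$. Since $K(x,y)=O(x^{-2})$ for fixed $y$, we get $h_\Lambda(y)=1$.

The displayed identity is Parseval's identity for the function $t$, because $\mu_4$ has variance $\sum_{k\geq1}16^{-k}=\frac1{15}$.
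\end{proof}

For Lebesgue measure on an interval, the analogue of (ii)$\Rightarrow$(i) is classical \cite{Lev40}.

\subsection{Good paths}

Two constants will govern the sharp results. With $y_*=\frac{b-q}{b-1}$, put
\begin{equation}\label{eqc}
c_1=m(y_*),\qquad c_2=\Phi(q/b).
\end{equation}
For $\mu_4$ we have $c_1=\frac14$ and $c_2=\prod_{j\geq1}\cos^2(\pi/4^j)=0.4797\ldots$.

\begin{definition}\label{defgood}
We use standard digits. An integer is \emph{$(P,Q)$-good} if it can be written as $u\eta$, where
\begin{enumerate}
\item $u$ is a finite word, possibly empty, that does not end in $0$;
\item all digits of $u$ are multiples of $q$, and at most $P$ of them are nonzero;
\item $\eta$ is an integer with $\lng(\eta)\leq Q$.
\end{enumerate}
\end{definition}

For $\mu_4$ and constant sequences, part (i) below gives \cite[Theorem 3.10]{DHS09}; see Remark \ref{remdef} for a comparison of the definitions.

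\begin{theorem}\label{thgood}
Let $(P_k)_{k\geq0}$ and $(Q_k)_{k\geq0}$ be nondecreasing sequences of nonnegative integers. Use standard digits, and consider the series
\begin{equation}\label{eqseries}
\sum_{k\geq0}c_1^{P_k}\,b^{-2Q_k}.
\end{equation}
\begin{enumerate}
\item Suppose that \eqref{eqseries} diverges. If a $(P_{\kappa(v)},Q_{\kappa(v)})$-good path leaves every turn $v$ of a spectral labeling $\cL$, then $\Lambda(\cL)$ is a spectrum.
\item Suppose that \eqref{eqseries} converges. Then there is a spectral labeling $\cL$ in which a $(P_{\kappa(v)},Q_{\kappa(v)})$-good path leaves every vertex $v$, but $\Lambda(\cL)$ is not a spectrum.
\end{enumerate}
\end{theorem}

Part (i) comes from a more general test, together with an estimate for the weights.

\begin{proposition}\label{propseries}
Let $a_0\geq a_1\geq\dots>0$ and $\sum_ka_k=\infty$. Suppose that for every turn $v$ of a spectral labeling $\cL$ there is $\gamma_v\in\Lambda_v$ with $w(\gamma_v)\geq a_{\kappa(v)}$. Then $\Lambda(\cL)$ is a spectrum.
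\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda(\cL)$. The turns $v$ with $v\gamma_v=\lambda$, if there are any, are prefixes of $\lambda$. List them as $v_0,v_1,\dots$ by increasing length. By \eqref{eqturn}, $p(v_i)\leq\theta^ip(v_0)$, and so
$$\sum_ia_{\kappa(v_i)}p(v_i)\leq\frac{p(v_0)w(\gamma_{v_0})}{1-\theta}\leq\frac{K}{1-\theta}\,w(\lambda).$$
Summing over $\lambda$ gives
$$\sum_{k\geq0}a_k\sum_{\text{turns }v,\ \kappa(v)=k}p(v)\leq\frac K{1-\theta}.$$
For each $k$, every path in $B$ passes through a turn with $\kappa(v)=k$. So each inner sum is at least $\nu(B)$. Hence $\nu(B)=0$, and Theorem \ref{thchar} applies.
\end{proof}

\begin{lemma}\label{lemweight}
Let $\rho(y,d)=\Phi\big(\frac{y+d}b\big)/\Phi\big(\frac yb\big)$ for $0\leq y\leq y_*$ and $0\leq d\leq b-q$. Let $u$ be a word whose digits are multiples of $q$, exactly $N$ of them nonzero.
\begin{enumerate}
\item The function $\rho$ is nonincreasing in each variable. We have $y_u\in[0,y_*]$, and $w(ud\uz)=\rho(y_u,d)\,w(u\uz)$ for every digit $d$ divisible by $q$.
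\item $w(0)\,c_1^N\leq w(u\uz)\leq w(0)\,c_2^N$.
\item There is a constant $C=C(q,b)$ such that $p\big((b-q)^{(n)}\big)\leq Cc_1^n$ and $w(b^n)\leq Cb^{-2n}$ for all $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Monotonicity holds because $\log\Phi$ is concave and nonincreasing on $[0,1)$. Since $\frac12\leq y_*$ and $(y_*+b-q)/b=y_*$, induction gives $y_u\in[0,y_*]$. If $q$ divides $d$, then
$$w(ud\uz)=p(u)\Phi(y_u+d)=p(u)\,m(y_u)\,\Phi\Big(\frac{y_u+d}b\Big).$$
Divide this by the same identity for $d=0$.

(ii) A zero digit contributes the factor $1$ in (i). A nonzero digit contributes a factor between $\rho(y_*,b-q)=\Phi(y_*)/\Phi(y_*/b)=c_1$ and $\rho(0,q)=c_2$.

(iii) The point $y_*$ is fixed by the digit $b-q$, so $p_{y_*}\big((b-q)^{(n)}\big)=c_1^n$. The first bound now follows from Lemma \ref{lemharnack}. For the second, $w(b^n)\leq m(1+\frac12b^{-n})$, and $m$ has a double zero at $1$.
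\end{proof}

For part (ii) we build labelings whose integer paths can be listed.

\begin{definition}\label{defray}
A \emph{ray decomposition} of a labeling $\cL$ consists of a set $F$ of turns of $\cL$, called \emph{sources}, and a choice of $\gamma_v\in\Lambda_v$ for each $v\in F$, such that the \emph{rays}
$$R_v=\{vu\,|\,u\text{ is a finite prefix of }\gamma_v\},\quad(v\in F),$$
partition $\cL$. The \emph{generation} $g(v)$ of a source $v$ is the number of sources among its proper prefixes. Note that $g(v)\leq\kappa(v)$.

Any rule that assigns an integer $\gamma_v$ to each source $v$ \emph{generates} a spectral labeling with a ray decomposition, as follows. The root is a source. Whenever $v$ is a source, put $R_v$ into $\cL$. If $u$ and $ud$ both lie on $R_v$, add as new sources the $q-1$ words $ud'$ with $d'\in\{1,\dots,q\}$ and $d'\not\equiv d\pmod q$.

For integers $\xi_0,\xi_1,\dots$, we denote by $\cL[\xi_0,\xi_1,\dots]$ the labeling generated by the rule $\gamma_v=\xi_{g(v)}$.
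\end{definition}

\begin{lemma}\label{lemray}
Let $\cL$ have a ray decomposition, and put $S(\omega)=\sum_{v\in F,\,v\preceq\omega}w(\gamma_v)$.
\begin{enumerate}
\item The integer paths through a source $u$ are the $v\gamma_v$ with $u\preceq v\in F$, and these are distinct. Every path in $B$ passes through infinitely many sources.
\item If $S(\omega)=\infty$ for all $\omega\in B$, then $\Lambda(\cL)$ is a spectrum.
\item If $\Lambda(\cL)$ is a spectrum, then
\begin{equation}\label{eqray}
p(u)\leq K\sum_{u\preceq v\in F}p(v)w(\gamma_v),\quad(u\in F),
\end{equation}
and $S(\omega)=\infty$ for some path $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a path has a last source $v$. Each later vertex of the path lies on a ray $R_{v'}$ with $v'\preceq v$. Then $v\in R_{v'}$, so $v'=v$. Hence the path is $v\gamma_v$. An integer path does have a last source, since it has finitely many turns. Distinct sources give distinct integers because their rays are disjoint.

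(ii) Apply Theorem \ref{thchar}(v) with $\Gamma_v=\{\gamma_v\}$ for $v\in F$, and $\Gamma_v$ empty otherwise.

(iii) If $\nu(B)=0$, then $p(u)=\sum_{u\preceq v\in F}w(v\gamma_v)$, and \eqref{eqray} follows from \eqref{eqturn}. The sum in \eqref{eqray} equals
$$\int_{C_u}\ \sum_{v\in F,\ u\preceq v\preceq\omega}w(\gamma_v)\,d\nu(\omega).$$
So from every source $u$ there starts a finite chain of sources, each a prefix of the next, with $\sum w(\gamma_v)\geq\frac1{2K}$. Since $q\geq2$, the last source of the chain has a child that is not on its ray. This child is a source, and we start a new chain there. Repeating the step produces a path with $S(\omega)=\infty$.
\end{proof}

A path in $B$ meets exactly one source of each generation, and any path meets at most one. Lemma \ref{lemray} therefore gives the following.

\begin{proposition}\label{propseq}
The labeling $\cL[\xi_0,\xi_1,\dots]$ gives a spectrum if and only if $\sum_kw(\xi_k)=\infty$.
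\end{proposition}

\begin{proof}[Proof of Theorem \ref{thgood}]
(i) Let $u\eta$ be $(P,Q)$-good. The word $u$ is a turn, because $b-1$ is not a multiple of $q$. By Lemma \ref{lemweight}(ii), $p(u)\geq w(u\uz)\geq w(0)c_1^P$. Since $|\eta|\leq b^Q$, the bound \eqref{eqsin} gives $w(\eta)\geq(2\pi)^{-2}b^{-2Q}$. So by \eqref{eqturn},
\begin{equation}\label{eqgoodw}
w(u\eta)\geq\frac{w(0)}{4\pi^2K}\,c_1^P\,b^{-2Q}.
\end{equation}
Now apply Proposition \ref{propseries}.

(ii) Let $u_k=(b-q)^{(P_k)}$. Let $\eta_k=b^{Q_k-1}$ if $Q_k\geq1$, and $\eta_k=0$ otherwise. Put $\xi_k=u_k\eta_k$ and $\cL=\cL[\xi_0,\xi_1,\dots]$.

Every tail of the word $\xi_k$ is $(P_k,Q_k)$-good, and a vertex $v$ on a ray of generation $k$ has $\kappa(v)\geq k$. So the required good paths exist. By \eqref{eqturn} and Lemma \ref{lemweight}(iii),
$$w(\xi_k)\leq Kp(u_k)w(\eta_k)=O\big(c_1^{P_k}b^{-2Q_k}\big).$$
By Proposition \ref{propseq}, $\Lambda(\cL)$ is not a spectrum.
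\end{proof}

\begin{remark}\label{remdef}
The requirement that $u$ does not end in $0$ is not written in \cite[Definition 3.9]{DHS09}, but it is used in the proof of \cite[Lemma 3.13]{DHS09}. It cannot be omitted. Without it, a $(0,1)$-good path would leave every vertex of $\cL[1,b,b^2,\dots]$, and by Proposition \ref{propseq} this labeling does not give a spectrum. In all other respects Definition \ref{defgood} is at least as permissive as the original one.
\end{remark}

\section{Other digits}\label{secother}

In this section we use signed digits, so $\kappa(v)$ is the number of nonzero digits of $v$. The maximal tree mappings of \cite{DHL13,Dai16} correspond to the spectral labelings with $0\in\Lambda(\cL)$: a node of their tree becomes the word of labels that leads to it. The measure in \cite{DHL13} is a dilate of $\mu$, and its spectra are those of $\mu$ multiplied by $r$.

\begin{definition}[\cite{Dai16}]
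For an integer $\gamma$, let $\cD(\gamma)$ be the number of its nonzero digits, plus the total length of those maximal runs of zeros that are followed by a digit not divisible by $q$. For a vertex $v$ of a spectral labeling, let $\cD_v=\min_{\gamma\in\Lambda_v}\cD(\gamma)$.
\end{definition}

Dai \cite[Theorem 2.4]{Dai16} proved that $\Lambda(\cL)$ is a spectrum when $\sup_v\cD_v<\infty$. The optimal condition is the following.

\begin{theorem}\label{thdai}
Let $(D_k)_{k\geq0}$ be a nondecreasing sequence of nonnegative integers.
\begin{enumerate}
\item If $\sum_kb^{-2D_k}=\infty$, then every spectral labeling with $\cD_v\leq D_{\kappa(v)}$ at all turns gives a spectrum.
\item If $\sum_kb^{-2D_k}<\infty$, then some spectral labeling, with $0\in\Lambda(\cL)$ and $\cD_v\leq D_{\kappa(v)}$ at all vertices, does not give a spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{propseries} it is enough to prove that
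\begin{equation}\label{eqdaiw}
w(\gamma)\geq\pi^{-2}\,b^{-2\cD(\gamma)},\quad(\gamma\in\bz).
\end{equation}
Write $\gamma=v\uz$ with $|v|=\lng(\gamma)$, and cut $v$ into blocks. A maximal run of zeros followed by a nonzero multiple of $q$ forms one block together with that digit. Every other digit is a block by itself. There are $\cD(\gamma)$ blocks.

Let $u$ be a block and $v'$ the part of $v$ before it. Put $y=y_{v'}$ and $y'=y_{v'u}$. We claim that
\begin{equation}\label{eqblock}
p_y(u)\geq\frac{\sin^2\pi y}{b^2\sin^2\pi y'}.
\end{equation}
For a single digit $d$, this is the first bound in \eqref{eqsin} at $x=y+d$. Otherwise $u=0^{(n)}d$, where $n\geq1$ and $d$ is a multiple of $q$ with $q\leq d\leq b-q$. Then $y'=d/b+y/b^{n+1}$, so $\|y'\|\geq q/b-1/b^2\geq\frac7{4b}$. It follows that $b|\sin\pi y'|\geq2b\|y'\|>\pi$. Since $|y|<1$, the second bound in \eqref{eqsin} gives
$$p_y(u)=\prod_{j=0}^nm(y/b^j)\geq\Phi(y)\geq\frac{\sin^2\pi y}{\pi^2},$$
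and \eqref{eqblock} follows.

Multiplying \eqref{eqblock} over the blocks, we get $p(v)\geq b^{-2\cD(\gamma)}/\sin^2\pi y_v$. Since $w(\gamma)=p(v)\Phi(y_v)$ and $\Phi(y_v)\geq\pi^{-2}\sin^2\pi y_v$, this proves \eqref{eqdaiw}.

(ii) Let $\xi_k=b^{D_k-1}$ if $k\geq1$ and $D_k\geq1$, and $\xi_k=0$ otherwise. Every tail of $\xi_k$ has $\cD\leq D_k$, so $\cL[\xi_0,\xi_1,\dots]$ satisfies the required bound. It does not give a spectrum, by Lemma \ref{lemweight}(iii) and Proposition \ref{propseq}.
\end{proof}

\begin{definition}[\cite{DHL13}]\label{defreg}
Exactly one path consisting of multiples of $q$ leaves each vertex $v$ of a labeling; call it $\gamma_v$. The labeling is \emph{regular} if $\gamma_\emptyset=\uz$ and every $\gamma_v$ is an integer.

A regular labeling has a ray decomposition with these paths $\gamma_v$. Its set $F$ of sources consists of the root and the vertices whose last digit is not divisible by $q$. For $v\in F$ let $N(v)$ be the number of nonzero digits of $\gamma_v$, and put
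$$M_n=\max\{\lng(v\gamma_v)\,|\,v\in F,\ |v|\leq n\}.$$
We call a strictly increasing sequence $(\alpha_n)$ of positive integers \emph{admissible} if $\alpha_{n+1}-M_{\alpha_n}\to\infty$. We then write $F_n=\{v\in F\,|\,\alpha_n<|v|\leq\alpha_{n+1}\}$.
\end{definition}

For $0<c<1$ consider the conditions
\begin{gather*}
\sum_nc^{\max\{N(v)\,|\,v\in F_n\}}=\infty\quad\text{for some admissible sequence},\tag{$\mathrm S_c$}\\
\sum_nc^{\min\{N(v)\,|\,v\in F,\ |v|=n\}}<\infty.\tag{$\mathrm N_c$}
\end{gather*}
By \cite[Theorem 2.6]{DHL13}, there is a value of $c$ for which $(\mathrm S_c)$ implies completeness, and a larger value for which $(\mathrm N_c)$ implies incompleteness. The best values are the constants \eqref{eqc}.

\begin{theorem}\label{thdhl}
Let $0<c<1$.
\begin{enumerate}
\item Every regular labeling satisfying $(\mathrm S_c)$ gives a spectrum if and only if $c\leq c_1$.
\item No regular labeling satisfying $(\mathrm N_c)$ gives a spectrum if and only if $c\geq c_2$.
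\end{enumerate}
\end{theorem}

We first prove both tests with weights in place of digit counts.

\begin{lemma}\label{lemreg}
Let $\cL$ be a regular labeling.
\begin{enumerate}
\item If $\sum_n\min_{v\in F_n}w(\gamma_v)=\infty$ for some admissible sequence, then $\Lambda(\cL)$ is a spectrum.
\item If $\sum_n\max_{v\in F,\,|v|=n}w(\gamma_v)<\infty$, then $\Lambda(\cL)$ is not a spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E_n=\bigcup_{v\in F_n}C_v$ and $\epsilon_n=b^{M_{\alpha_n}-\alpha_{n+1}}$, and take $n$ so large that $\epsilon_n<1$. Consider a path outside $E_n$, and let $u$ be its prefix of length $\alpha_{n+1}$. Then $u$ lies on a ray whose source has length at most $\alpha_n$. So the digits of $u$ after the first $M_{\alpha_n}$ are zero, and $u\uz\in\Lambda(\cL)$. Consequently $|y_u|\leq\epsilon_n$ and
$$\nu(B\cap C_u)\leq p(u)-w(u\uz)\leq p(u)\big(1-\Phi(\epsilon_n)\big).$$
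Summing over $u$ shows that $\nu(B\setminus E_n)\to0$. Hence $\liminf\nu(E_n)\geq\nu(B)$. On the other hand, by \eqref{eqturn},
$$\sum_n\nu(E_n)\min_{v\in F_n}w(\gamma_v)\leq\sum_{v\in F}p(v)w(\gamma_v)\leq Kw(\Lambda(\cL))\leq K.$$
Therefore $\nu(B)=0$.

(ii) The hypothesis gives $S(\omega)<\infty$ for every path, so Lemma \ref{lemray}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdhl}]
The two ``if'' statements follow from Lemmas \ref{lemreg} and \ref{lemweight}(ii).

For the converses, fix $A>0$ and a word $u$ whose digits are multiples of $q$, exactly one of them nonzero. Put $N_n=\lceil A\log n\rceil$. Let $\cL$ be generated by the rule
$$\gamma_\emptyset=\uz,\qquad\gamma_v=u^{(N_{|v|})}\uz\quad(v\neq\emptyset).$$
This labeling is regular, its sources are those of Definition \ref{defreg}, and $N(v)=N_{|v|}$ for $v\neq\emptyset$. Since $M_n\leq n+O(\log n)$, the sequence $\alpha_n=\lfloor n^{1+\epsilon}\rfloor$ is admissible for every $\epsilon>0$.

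Suppose that $c>c_1$. Let $u$ be the single digit $b-q$, and choose $A$ with
$$A\log(1/c)<1<A\log(1/c_1).$$
Then $(\mathrm S_c)$ holds when $\epsilon$ is small. By Lemma \ref{lemweight}(iii), $w(\gamma_v)\leq Cc_1^{N_{|v|}}$, and $\sum_nc_1^{N_n}<\infty$. So $\Lambda(\cL)$ is not a spectrum, by Lemma \ref{lemreg}(ii).

Suppose that $c<c_2$. Choose $L\geq1$ so large that $c':=\rho(b^{-L},q)>c$, which is possible since $\rho(0,q)=c_2$. Let $u=0^{(L)}q$, and choose $A$ with
$$A\log(1/c')<1<A\log(1/c).$$
Then $(\mathrm N_c)$ holds. Each digit $q$ of $\gamma_v$ comes after $L$ zeros, so Lemma \ref{lemweight}(i) gives $w(\gamma_v)\geq w(0)(c')^{N_{|v|}}$. For small $\epsilon$, Lemma \ref{lemreg}(i) shows that $\Lambda(\cL)$ is a spectrum.
\end{proof}

\begin{remark}
The proof shows that no single critical growth rate for $N(v)$ exists. Whenever
$$\frac1{\log(1/c_1)}<A<\frac1{\log(1/c_2)},$$
there are two regular labelings with the same counts $N(v)=\lceil A\log|v|\rceil$, and exactly one of them gives a spectrum. For $\mu_4$ this range is $0.72\ldots<A<1.36\ldots$.
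\end{remark}

\section{Further remarks}\label{secrem}

We first explain why the weight in Theorem \ref{thchar} is the natural one, and describe what happens when completeness fails. Three examples follow.

\begin{proposition}
Suppose that $\widetilde w:\bz\to(0,1]$ has the following property: for every sequence of integers $(\xi_k)$, the labeling $\cL[\xi_0,\xi_1,\dots]$ gives a spectrum if and only if $\sum_k\widetilde w(\xi_k)=\infty$. Then $\widetilde w/w$ and $w/\widetilde w$ are bounded.
\end{proposition}

\begin{proof}
If $\widetilde w/w$ is unbounded, choose integers $\eta_i$ with $w(\eta_i)\leq2^{-i}\widetilde w(\eta_i)$. Form $(\xi_k)$ by listing each $\eta_i$ exactly $\lceil1/\widetilde w(\eta_i)\rceil$ times. Then $\sum\widetilde w(\xi_k)=\infty$ and $\sum w(\xi_k)<\infty$, contrary to Proposition \ref{propseq}. The other case is symmetric.
\end{proof}

\begin{proposition}
If a maximal orthogonal set $\Lambda$ is not a spectrum, then $\cH_\Lambda$ has infinite codimension in $L^2(\mu)$.
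\end{proposition}

\begin{proof}
After a translation, $\Lambda=\Lambda(\cL)$. The restriction of $\nu$ to $B$ is nonzero and has no atoms, so its support is infinite. Given $J$, we can therefore find distinct vertices $v_1,\dots,v_J$ of a common length $n$ with $\nu(B\cap C_{v_i})>0$. By \eqref{eqdef}, no $\Lambda_{v_i}$ is a spectrum. Choose unit vectors $f_i\perp\cH_{\Lambda_{v_i}}$.

The measure $\mu$ lives on a compact subset of $[0,1)$, so the $e_\gamma$ with $\gamma\in\bz$ span a dense subspace of $L^2(\mu)$. By \eqref{eqref}, $\widehat\mu(b^nk)=\widehat\mu(k)$ for $k\in\bz$. Hence $e_\gamma\mapsto e_{v_i\gamma}$ extends to an isometry $T_i$ of $L^2(\mu)$. The $T_i$ have mutually orthogonal ranges, because the first differing digits of $v_i$ and $v_j$ are incongruent modulo $q$. For the same reason, the range of $T_i$ is orthogonal to $e_\lambda$ for all $\lambda\in\Lambda\setminus C_{v_i}$. So $T_1f_1,\dots,T_Jf_J$ are orthonormal and orthogonal to $\cH_\Lambda$.
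\end{proof}

\begin{example}
We give a spectrum that the criteria of \cite[Theorem 3.10]{DHS09} and \cite[Theorem 2.4]{Dai16} miss in every subtree. Let $\xi_0=0$, and for $k\geq1$ let $\xi_k$ be the largest power of $b$ not exceeding $\sqrt k$. The labeling $\cL[\xi_0,\xi_1,\dots]$ is the same for both digit sets. By \eqref{eqsin} and Lemma \ref{lemweight}(iii), $w(\xi_k)$ is comparable to $1/k$. So the labeling gives a spectrum.

An integer path leaving a source of generation $k$ has the form $u\xi_j$, where $u$ is a turn and $j\geq k$. Its weight is therefore $O(1/k)$. By \eqref{eqgoodw} and \eqref{eqdaiw}, no subtree admits fixed bounds $P,Q$ or has bounded $\cD_v$. The labeling is not regular either, so the tests of \cite[Theorem 2.6]{DHL13} do not apply.
\end{example}

\begin{example}
In Theorems \ref{thgood} and \ref{thdai}, one cannot replace $\kappa(v)$ by the level $|v|$. In terms of the level, no growth at all is allowed.

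Let $(P_n)$ be any nondecreasing unbounded sequence of nonnegative integers. Choose $0=n_0<n_1<\cdots$ with $P_{n_k}\geq k$. For a source $v$ with $n_k\leq|v|<n_{k+1}$, put
$$\gamma_v=0^{(n_{k+1}-|v|)}q^{(k)}\uz,\qquad v^+=v0^{(n_{k+1}-|v|)}.$$
In the labeling generated by this rule, a $(P_{|u|},0)$-good path with $\cD\leq P_{|u|}$ leaves every vertex $u$.

For $v$ as above, $w(\gamma_v)\leq c_2^k$ and $p(v^+)\geq w(v\uz)\geq K^{-1}w(0)p(v)$. For fixed $k$ the $v^+$ are distinct vertices of length $n_{k+1}$. So if $u$ is a source with $|u|\geq n_j$, then
$$\sum_{u\preceq v\in F}p(v)w(\gamma_v)\leq\frac{K}{w(0)}\,p(u)\sum_{k\geq j}c_2^k.$$
For large $j$ this violates \eqref{eqray}. Hence the labeling does not give a spectrum.
\end{example}

\begin{example}
Use signed digits. Dai, He and Lai \emph{regularize} a labeling as follows. Suppose that the last digit of a vertex is not divisible by $q$, and that the path of multiples of $q$ leaving it is not an integer. Then all edge labels on that path are replaced by $0$. They proved that this does not affect completeness when finitely many paths are changed \cite[Theorem 2.9]{DHL13}, and asked whether finiteness can be dropped. It cannot.

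Let $\xi_k=1^{(k)}\uz$ and $\cL=\cL[\xi_0,\xi_1,\dots]$. Since $w(\xi_k)\leq p(1^{(k)})\leq\theta^k$, this labeling does not give a spectrum. Its labels not divisible by $q$ lie in $\{1,\dots,q-1\}$.

Consider a vertex $v$ ending in such a label. If its ray continues with $\uz$, then that is the path of multiples of $q$ leaving $v$. Otherwise the ray continues with $1$. Then $vq$ is a source whose ray again begins with $1$, and so the path of multiples of $q$ is $\underline q$, which is not an integer. After regularization the labels at every vertex are therefore $0,1,\dots,q-1$. This labeling gives a spectrum, by Theorem \ref{thchar}(iii).
\end{example}

\end{document}
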